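\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\lr}{\mathbin{\lrcorner}}

\begin{document}
\title[Periods, fibrations and the Laplacian flow]{Periods, Coassociative Fibrations and the Laplacian Flow on the 7-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed $G_2$-structures on $T^7$ which are invariant under a 2-dimensional subtorus. We prove that every invariant deformation of a torsion-free structure, however large and with no restriction on its cohomology class, is cohomologous to a torsion-free structure. The same holds for every invariant structure tamed by a closed 4-form. The proof shows that coassociative fibrations persist under such deformations, although no closed 4-form calibrates their fibers. We also prove that on any compact 7-manifold the Laplacian flow does not increase the maximal length of an infinitesimal symmetry.
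\end{abstract}
\maketitle

\noindent Table of Contents\\
1. Introduction\\
2. $G_2$-structures with two symmetries\\
3. An a priori estimate for coassociative fibrations\\
4. Persistence of coassociative fibrations\\
5. Deformation of fibered structures to flat ones\\
6. The periods of invariant closed $G_2$-structures\\
7. The Laplacian flow

\section{Introduction}

Bryant's Laplacian flow
\begin{equation}\label{flow}
\frac{\partial\sigma}{\partial t}=\Delta_\sigma\sigma
\end{equation}
moves a closed $G_2$-structure $\sigma$ within its cohomology class, with the aim of making it torsion-free [Br]. Xu and Ye [XY] proved that it succeeds near a torsion-free structure, and that the cohomology class determines the point of the moduli space which it reaches. See also Lotay and Wei [LW2]. Their first step is to locate a torsion-free structure in the given class. For large deformations this step is a problem in itself: can one leave the set of classes of torsion-free structures by deforming through closed $G_2$-structures?

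On the torus the question is concrete. The class of a closed 3-form $\sigma$ on $T^7=\R^7/\Z^7$ contains a torsion-free structure precisely when the average $\bar\sigma$ of $\sigma$ is a $G_2$-form. The set of $G_2$-forms is not convex, so there is no pointwise reason for this to hold.

We answer the question in the presence of two commuting symmetries, that is, for structures depending on five variables. Write $M=T^7=T^2\times Y$ with $Y=\R^5/\Z^5$. Let $\cS$ be the space of smooth closed $G_2$-structures on $M$ which are invariant under the first factor, with the $C^\infty$ topology. Let $\cS_0$ be the union of the path components of $\cS$ which contain a torsion-free structure. Cohomology classes may vary along these paths. We call $\sigma$ {\it tamed} if some closed 4-form is positive on all its coassociative planes.

\begin{theo}\label{period}
Let $\sigma\in\cS$. If $\sigma\in\cS_0$, or if $\sigma$ is tamed, then $\bar\sigma$ is a $G_2$-form. Hence $\sigma$ is cohomologous to a torsion-free $G_2$-structure, which is unique up to diffeomorphisms homotopic to the identity.
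\end{theo}

Throughout, $\Lambda\subset\Z^5$ denotes a primitive sublattice of rank 2, and $\Lambda_\R$ its span. A {\it $\Lambda$-torus} for $\sigma$ is an embedded 2-torus $C\subset Y$ such that $\pi_1(C)$ maps isomorphically onto $\Lambda$ and $T^2\times C$ is coassociative. A {\it $\Lambda$-fibration} is a smooth fiber bundle $Y\to B$ whose fibers are $\Lambda$-tori. We say that $\sigma$ is {\it fibered} if it has a $\Lambda$-fibration for some $\Lambda$. A necessary condition for a $\Lambda$-torus to exist is that $\sigma$ belong to
\[
\cS_\Lambda=\{\sigma\in\cS:\ \bar\sigma|_{\R^2\oplus\Lambda_\R}=0\}.
\]

\begin{theo}\label{fibration}
1) Every $\sigma\in\cS_0\cap\cS_\Lambda$ has a $\Lambda$-fibration.

2) The set $\cS_0$ is the closure in $\cS$ of the set of fibered structures.

3) Every tamed $\sigma\in\cS$ belongs to $\cS_0$.
\end{theo}

The third theorem concerns the flow. Its first part holds on every compact manifold, with no assumption on curvature or torsion.

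\begin{theo}\label{killing}
1) Let $\sigma(t)$ be a smooth closed solution of (\ref{flow}) on a compact 7-manifold, and let $K$ be a vector field preserving $\sigma(0)$. Then $\max|K|_{\sigma(t)}$ is nonincreasing.

2) Let $\sigma(t)$ be the solution starting at $\sigma_1\in\cS_0\cap\cS_\Lambda$. Then $\sigma(t)$ has a $\Lambda$-fibration for as long as it exists, and the least volume of a fiber $T^2\times C$ is bounded independently of $t$.
\end{theo}

We do not prove that the flow converges from all of $\cS_0$. We also do not know whether $\cS_0=\cS$, or whether Theorem \ref{period} holds with less symmetry. We now describe the background and the ideas.\\

\noindent{\bf Periods}

Closed $G_2$-structures with three commuting symmetries reduce to hypersymplectic triples on 4-manifolds, see Fine and Yao [FY] and Yao and Zhou [YZ]. Donaldson [D1] asked whether a compact 4-manifold with such a triple is hyperk\"ahler. A deformation to a hyperk\"ahler triple was found by Fine, He and Yao [FHY] for circle-invariant triples, and in general in the recent preprint [O].

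With two symmetries there are only two closed 2-forms on the 4-dimensional slices. They define an almost complex structure, as in [G, D1], but the third form, which tames it, is no longer closed. The usual area bound for pseudoholomorphic curves is therefore lost. Apart from the assertions about tamed structures, which use [O], our proofs are independent of that paper and of Seiberg--Witten theory.\\

\noindent{\bf Coassociative fibrations}

Coassociative submanifolds survive small closed perturbations of the 3-form whose restriction to them is exact [M, J]. For large deformations one needs a volume bound. We combine two known facts. The base of a coassociative fibration has a spacelike period map (Baraglia [Ba], see also Donaldson [D2]). The first variation of the volume of a coassociative is governed by the torsion (Pacini and Raffero [PaR]).

The first fact bounds the diameter of the base in terms of cohomology. The second makes the square root of the fiber volume a Lipschitz function on the base. The two symmetries supply one fiber of bounded volume, and reduce compactness to the theory of pseudoholomorphic curves. Using fibrations in a dense set of directions, we then read off the positivity of $\bar\sigma$ from the period maps.\\

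\noindent{\bf The Laplacian flow}

The first part of Theorem \ref{killing} follows from the maximum principle, with constants which cancel exactly. For the hypersymplectic flow, the matrix $Q$ of [FY] is the Gram matrix of three symmetries and has determinant 1. Hence $Q$ and $Q^{-1}$ stay bounded along every such flow on a compact manifold. In [FY] this is obtained under a hypothesis on the torsion.\\

Section 2 contains the linear algebra, and Section 3 the volume estimate. In Section 4 we show that having a $\Lambda$-fibration is an open and closed condition in $\cS_\Lambda$. Section 5 allows us to pass from one lattice to another. The three theorems are proved in Sections 6 and 7.

\section{$G_2$-structures with two symmetries}

\subsection{Basics}

A $G_2$-form on $\R^7$ is an element of the $GL(7,\R)$-orbit of the standard form. Equivalently, the quadratic form $v\mapsto(v\lr\sigma)^2\wedge\sigma$ is definite. A closed $G_2$-structure has a torsion 2-form $\tau$ with $d*\sigma=\tau\wedge\sigma$, see [Br].

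A 4-dimensional submanifold $L$ is coassociative if $\sigma|_L=0$. Then $*\sigma$ restricts to $\pm dvol_L$. For one orientation of $L$, which we always use, $v\mapsto v\lr\sigma|_L$ identifies the normal bundle with the bundle of self-dual 2-forms, and
\begin{equation}\label{square}
(v\lr\sigma|_L)^2=2|v|^2dvol_L
\end{equation}
for normal vectors $v$, see [M].

A torsion-free structure on $T^7$ is Ricci-flat. By Bochner's theorem its Albanese map is a diffeomorphism, homotopic to the identity, which carries it to the constant form in its class. Its Killing fields are parallel. This gives the uniqueness in Theorem \ref{period}. It also shows that a torsion-free element of $\cS_\Lambda$ has a $\Lambda$-fibration, by parallel tori.

Let $y^1,y^2$ be the coordinates on $T^2$ and $K_i=\partial/\partial y^i$. An invariant 3-form can be written uniquely as
\begin{equation}\label{split}
\sigma=dy^1\wedge dy^2\wedge\theta+dy^1\wedge\omega_1+dy^2\wedge\omega_2+\gamma
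\end{equation}
with forms $\theta,\omega_1,\omega_2,\gamma$ on $Y$. It is closed if and only if these four forms are closed. For a surface $C\subset Y$, the form $\sigma$ vanishes on $T^2\times C$ if and only if $\theta,\omega_1,\omega_2$ vanish on $C$. In particular, membership of $\cS_\Lambda$ depends only on the classes of these three forms.

\subsection{A positivity criterion}

In this subsection (\ref{split}) is a constant form on $\R^2\oplus\R^5$. We call it {\it admissible} if
\begin{equation}\label{adm}
\theta\wedge(c_1\omega_1+c_2\omega_2)^2\ne0\quad\text{for all }(c_1,c_2)\ne0.
\end{equation}
For $K=c_1K_1+c_2K_2$ one computes
\[
(K\lr\sigma)^2\wedge\sigma=3\,dy^1\wedge dy^2\wedge\theta\wedge(c_1\omega_1+c_2\omega_2)^2.
\]
Thus $G_2$-forms are admissible.

Set $W=\ker\theta\subset\R^5$. If $\theta,\omega_1,\omega_2$ vanish on a 2-plane $P$, put
\[
q_P(v)=(v\lr\sigma|_{\R^2\oplus P})^2 .
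\]
This is a quadratic form on $\R^5/P$ with values in a line.

\begin{lem}\label{algebra}
An admissible form $\sigma$ determines a complex structure $J$ on $W$ and a $J$-invariant quadratic form $h_\sigma$ on $W$, both smooth in $\sigma$, with the following properties.

1) $J$ depends only on $\theta,\omega_1,\omega_2$. Its complex lines are the 2-planes on which these three forms vanish. The forms $\omega_1|_W,\omega_2|_W$ span the real parts of the $(2,0)$-forms.

2) $\sigma$ is a $G_2$-form if and only if $h_\sigma>0$.

3) For a complex line $P$, the form $q_P$ is semidefinite if and only if $h_\sigma|_P\ge0$.

4) For a 2-form $\xi$ on $\R^5$ we have $h_{\sigma+\theta\wedge\xi}(w)=h_\sigma(w)+\xi(w,Jw)$.
\end{lem}

\begin{proof}
Put $E=\R^2\oplus W$ and choose $e\in\R^5$ with $\theta(e)=1$. Then $\sigma=\theta\wedge\beta+\rho$ with forms $\beta,\rho$ on $E$. By (\ref{adm}), after an orientation preserving change of basis in $\R^2$ we have $\omega_1^2=\omega_2^2\ne0$ and $\omega_1\wedge\omega_2=0$ on $W$. Hence $\omega_1-i\omega_2$ is a $(2,0)$-form for a complex structure $J$ on $W$, and 1) follows.

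Write $\gamma|_W=A\wedge\omega_1$ with a 1-form $A$. Then
\[
\rho=\operatorname{Re}\big((dy^1+A+i\,dy^2)\wedge(\omega_1-i\omega_2)\big).
\]
So $\rho$ is the real part of a complex volume form for a complex structure $I$ on $E$. The subspace $\R^2$ is a complex line, and $I$ induces $J$ on $E/\R^2=W$.

The Hermitian form $H(x)=\beta(x,Ix)$ is positive on $\R^2$. Replacing $e$ by $e+x$ with $x\in E$ changes $\beta$ by $x\lr\rho$, which is an arbitrary real form of type $(2,0)+(0,2)$. So $H$ does not depend on $e$, and we may assume that $\beta$ has type $(1,1)$. Define $h_\sigma(w)$ to be the minimum of $H$ on $w+\R^2$. Then 4) is clear.

If $b_1,b_2,b_3$ are the eigenvalues of $H$, the form $(v\lr\sigma)^2\wedge\sigma$ is diagonal, with entries proportional to $b_1,b_2,b_3$ (twice each) and $b_1b_2b_3$. Hence $\sigma$ is a $G_2$-form if and only if $H$ is definite, a criterion used in [D3]. This proves 2).

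Finally, $\R^2\oplus P$ is a complex 2-plane. As $w$ runs through $W/P$, the restriction of $w\lr\rho$ runs through its real forms of type $(2,0)+(0,2)$. These have positive square for the complex orientation and are orthogonal to $\beta$. So $q_P$ is semidefinite if and only if the determinant of $H$ on $\R^2\oplus P$ is nonnegative. This proves 3).
\end{proof}

For $\sigma\in\cS$ the lemma applies at each point. Thus $\theta$ is nowhere zero, and its leaves carry an almost complex structure $J$ with $c_1=0$. The $\Lambda$-tori are $J$-holomorphic curves in these leaves. Integrating (\ref{adm}) over $Y$ shows that
\begin{equation}\label{baradm}
\bar\sigma\text{ is admissible for every }\sigma\in\cS.
\end{equation}
The same integral appears in [PoR].

\section{An a priori estimate for coassociative fibrations}

Fix $\Lambda$, and choose $g_1,g_2,g_3\in\Z^5$ which project to a basis of $\Z^5/\Lambda$.

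\begin{theo}\label{estimate}
Suppose that $\sigma\in\cS$ has a $\Lambda$-fibration $Y\to B$. Let $V(b)$ be the $\sigma$-volume of the fiber $L_b=T^2\times C_b$. Then
\begin{equation}\label{semi}
h_{\bar\sigma}|_{\Lambda_\R}\ge0.
\end{equation}
Moreover, with $D=c(\Lambda)|\bar\sigma|$ for a constant $c(\Lambda)$ and the Euclidean norm of $\bar\sigma$,
\begin{equation}\label{vol}
\min_B\sqrt V\le\frac{D\,\max|\theta|_\sigma}{\max_j|\bar\theta(g_j)|},
\qquad
\max_B\sqrt V\le\min_B\sqrt V+D\max|\tau|_\sigma .
\end{equation}
\end{theo}

The denominator is not zero, since $\bar\theta\ne0$ by (\ref{baradm}) and $\bar\theta$ vanishes on $\Lambda$.

\begin{proof}
1) {\it The period map.} Regard $v\in T_bB$ as a normal field along $L_b$. We give $B$ the Riemannian metric
\begin{equation}\label{metric}
|v|_B^2=\int_{L_b}(v\lr\sigma)^2=2\int_{L_b}|v|^2.
\end{equation}
The fibration lifts to $\tilde M=\R^7/(\Z^2\oplus\Lambda)$. Its base $\tilde B$ is a connected cover of $B$, and is therefore complete. Each fiber is homotopy equivalent to $\tilde M$ by inclusion. So the spaces $H^2(L_b;\R)$ are identified with one space $H$, whose intersection form has signature $(3,3)$.

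Since $\sigma$ vanishes on a fiber, we have $\sigma=d\mu$ on $\tilde M$, and $\mu|_{L_b}$ is closed. Define $u:\tilde B\to H$ by $u(b)=[\mu|_{L_b}]$. Cartan's formula gives
\begin{equation}\label{du}
du(v)=[v\lr\sigma|_{L_b}],\qquad du(v)^2=|v|_B^2 .
\end{equation}
Now $\sigma-\bar\sigma$ has a primitive on $M$. Hence the homotopy formula for the translation by $g\in\Z^5$ gives
\begin{equation}\label{equi}
u(g\cdot b)-u(b)=p(g),\qquad p(g)=[g\lr\bar\sigma|_{\R^2\oplus\Lambda_\R}].
\end{equation}

Fix an orthogonal splitting $H=H^+\oplus H^-$ into definite subspaces, and write $u=(u^+,u^-)$. By (\ref{du}), $|du^+(v)|\ge|v|_B$. Since $\tilde B$ is complete, $u^+:\tilde B\to H^+$ is a covering map, and hence a diffeomorphism. It follows that
\begin{equation}\label{lip}
\begin{split}
d_{\tilde B}(b,b')&\le|u^+(b)-u^+(b')|,\\
|u^-(b)-u^-(b')|&\le|u^+(b)-u^+(b')|.
\end{split}
\end{equation}
The second inequality and (\ref{equi}) give $p(g)^2\ge0$ for all $g\in\Z^5$. So the form $q_{\Lambda_\R}$ of $\bar\sigma$ is semidefinite, and Lemma \ref{algebra} yields (\ref{semi}).

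Choose $c(\Lambda)$ so that $\sum_j|p^+(g_j)|\le D$. The translations $p^+(g_j)$ generate a cocompact group in $H^+$, because $B$ is compact. By the first inequality in (\ref{lip}), the diameter of $B$ is at most $D$, and each $g_j$ is represented by a loop in $B$ of length at most $D$.

2) {\it One fiber.} The closed form $\theta$ vanishes on the fibers, so it descends to $B$. Thus $\theta(v)$ is constant along $L_b$, and (\ref{metric}) implies
\[
|\theta(v)|\sqrt{V(b)}\le\max|\theta|_\sigma\,|v|_B .
\]
Integration along the three loops gives the first estimate in (\ref{vol}).

3) {\it All fibers.} We have $V(b)=\pm\int_{L_b}*\sigma$. Since $\sigma|_{L_b}=0$,
\[
|dV(v)|=\Big|\int_{L_b}v\lr(\tau\wedge\sigma)\Big|
=\Big|\int_{L_b}\tau\wedge(v\lr\sigma)\Big|
\le\max|\tau|_\sigma\sqrt{V(b)}\,|v|_B .
\]
Hence $|d\sqrt V|_B\le\frac12\max|\tau|_\sigma$. The diameter bound gives the second estimate.
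\end{proof}

\section{Persistence of coassociative fibrations}

\subsection{Preliminaries}

We use the following standard facts about closed pseudoholomorphic curves. None of them requires a symplectic form.

(a) In an almost complex 4-manifold, two irreducible curves with different images have nonnegative intersection number, which is zero only if they are disjoint. A simple curve $u:\Sigma\to X$ satisfies $[u]^2\ge c_1[u]-\chi(\Sigma)$, with equality if and only if it is embedded [MS, Appendix E].

(b) A nontrivial solution of a real linear Cauchy--Riemann equation in a complex line bundle has only isolated zeros of positive index [MS, Section 2.3 and Appendix C].

(c) On a compact manifold, suppose that $J_k\to J$ smoothly. A sequence of connected $J_k$-curves of fixed genus and bounded area has a subsequence converging to a nodal $J$-curve. The domain of the limit is obtained by collapsing disjoint loops, and the maps converge uniformly after this identification [Gr, Y].

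Let $\sigma\in\cS_\Lambda$. On $\tilde Y=\R^5/\Lambda$ we have $\theta=df$. Choose a vector field $R$ on $Y$ with $\theta(R)=1$. Its flow identifies $\tilde Y$ with $\R\times X$, where $X$ is any level set of $f$. Therefore $X$ is an almost complex 4-manifold with
\begin{equation}\label{top}
\pi_1(X)=\Lambda,\quad\pi_2(X)=0,\quad H_2(X;\Z)=\Z,\quad c_1(X)=0.
\end{equation}
A $\Lambda$-torus lifts to an embedded $J$-curve in a level set, and the lift generates $H_2$.

We also recall McLean's deformation theory [M], [J, Section 12.3]. Let $C$ be a $\Lambda$-torus for $\sigma$ and $L=T^2\times C$. For $\sigma'\in\cS_\Lambda$ and a small invariant normal field $v$, the form
\begin{equation}\label{F}
F(v,\sigma')=\exp_v^*\sigma'
\end{equation}
is an invariant exact 3-form on $L$. We regard $F$ as a map between H\"older spaces. Its derivative in $v$ at $(0,\sigma)$ is $v\mapsto d(v\lr\sigma|_L)$. By Hodge theory this is onto the invariant exact forms. Its kernel corresponds to the harmonic self-dual forms, which are invariant and form a space of dimension 3. So the implicit function theorem applies to $F$. Its small zeros are smooth by elliptic regularity.

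\begin{lem}\label{cover}
If a $\Lambda$-torus for $\sigma$ passes through every point of $Y$, then $\sigma$ has a $\Lambda$-fibration.
\end{lem}

\begin{proof}
By (a) and (\ref{top}), the lift of a $\Lambda$-torus has self-intersection zero. So the intersection form of $X$ vanishes, and by (a) any two $\Lambda$-tori are equal or disjoint.

By (\ref{F}), each $\Lambda$-torus $C$ lies in a smooth 3-parameter family. Let $v\ne0$ be a tangent vector to this family, regarded as a normal field of $C$ in $Y$. The equation $d(v\lr\sigma|_L)=0$ says that $\theta(v)$ is constant and that the forms $v\lr\omega_i|_C$ are closed.

We claim that $v$ has no zeros. This is clear if $\theta(v)\ne0$. If $\theta(v)=0$, then $v$ is a normal field in $X$ which solves the linearization of $\omega_1|_C=\omega_2|_C=0$. By Lemma \ref{algebra} this is the normal Cauchy--Riemann equation of $C$. The normal bundle has degree zero, so (b) proves the claim.

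Consequently the family identifies a neighborhood of $C$ with the product of $C$ and a 3-ball. These neighborhoods make the partition of $Y$ into $\Lambda$-tori a smooth fiber bundle.
\end{proof}

\subsection{Openness and closedness}

\begin{theo}\label{persist}
The structures which have a $\Lambda$-fibration form an open and closed subset of $\cS_\Lambda$.
\end{theo}

\begin{proof}
1) Let $\sigma$ have a $\Lambda$-fibration, and let $\sigma'\in\cS_\Lambda$ be close to $\sigma$. For each $b\in B$, the equation $F(v_b,\sigma')=0$ on $L_b$ has a unique small solution orthogonal to the kernel of the derivative. It depends smoothly on $b$ and $\sigma'$, and vanishes for $\sigma'=\sigma$. Since $B$ is compact, the maps $\exp_{v_b}$ together form an equivariant map of $M$ which is $C^1$-close to the identity. It is a diffeomorphism, and it carries the given fibration to one for $\sigma'$.

2) Let $\sigma_k\to\sigma$ in $\cS_\Lambda$, where each $\sigma_k$ has a $\Lambda$-fibration. Fix $y\in Y$, and let $C_k$ be the fiber through $y$. By Theorem \ref{estimate}, the areas of the $C_k$ are bounded in a fixed metric on $Y$.

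Extend $J_k$ from $\ker\theta_k$ to an almost complex structure on $Y\times S^1$ by sending $R$ to the generator of $S^1$. These extensions converge smoothly. By (c), a subsequence of the $C_k$ converges to a nodal $J$-curve through $y$. No essential loop is collapsed, because $\pi_1(C_k)$ injects into $\pi_1(Y)$. So the domain of the limit is a smooth torus with trees of spheres attached. The limit lifts to a level set $X\subset\tilde Y$, and its torus component $u$ induces an isomorphism onto $\pi_1(X)$. In particular $u$ cannot factor through a sphere or through a nontrivial covering of tori. Thus $u$ is simple.

For large $k$, projection along $R$ is a diffeomorphism from each leaf of $\theta_k$ in $\tilde Y$ onto $X$. It carries a lift of $C_k$ to a generator of $H_2(X;\Z)$ of self-intersection zero. Hence the intersection form of $X$ vanishes. By (a), $u$ is an embedding.

If there were a nonconstant sphere, then some nonconstant sphere would meet the image of $u$. By (a) it would have the same image. This is impossible, since every holomorphic map from a sphere to a torus is constant. So the limit is the embedded torus $u$.

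Its translates under $\Z^5/\Lambda$ are equal to it or disjoint from it, again by (a). A nontrivial translation cannot preserve a nonempty compact set. Therefore $u$ projects to a $\Lambda$-torus through $y$, and Lemma \ref{cover} finishes the proof.
\end{proof}

\section{Deformation of fibered structures to flat ones}

\begin{theo}\label{straight}
A fibered structure $\sigma$ can be joined in $\cS$ to a torsion-free structure by a path along which $[\theta],[\omega_1],[\omega_2]$ are constant. Consequently $\sigma\in\cS_0$, and $\sigma$ has a $\Lambda'$-fibration for every $\Lambda'$ with $\sigma\in\cS_{\Lambda'}$.
\end{theo}

\begin{proof}
1) {\it Coordinates.} Let $Y\to B$ be a $\Lambda$-fibration. Let $c_1,c_2$ be loops in the fibers representing a basis of $\Lambda$, and set
\[
\beta_a(v)=\int_{c_a}v\lr\omega_1,\qquad v\in TB.
\]
Up to sign these are components of the form $du$ in (\ref{du}). So they are closed 1-forms on $B$.

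On each leaf of $\theta$ the fibration is Lagrangian for the symplectic form $\omega_1$. The action-angle theorem [Du] says that $\beta_1,\beta_2$ are independent on $\ker\theta$, and that the vertical vector fields defined by
\[
(Z_a\lr\omega_1)|_{\ker\theta}=\beta_a|_{\ker\theta}
\]
generate a free action of $\R^2/\Z^2$, transitive on the fibers.

Thus $\theta,\beta_1,\beta_2$ is a closed coframe on $B$. It makes $B$ a 3-torus on which these forms are constant. Moreover $Y\to B$ is a principal torus bundle. Its Euler classes vanish, because $b_1(Y)=5$ and $H^2(B;\Z)$ has no torsion. A trivialization, with fiber coordinates $z^1,z^2$, gives $Y$ a new structure of a 5-torus. On $\ker\theta$ we have
\begin{equation}\label{normal}
\begin{split}
\omega_1&=\sum_a dz^a\wedge\beta_a+f_1\,\beta_1\wedge\beta_2,\\
\omega_2&=\sum_{a,b}m_{ab}\,dz^a\wedge\beta_b+f_2\,\beta_1\wedge\beta_2,
\end{split}
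\end{equation}
with functions $f_1,f_2$ and a matrix-valued function $m$.

2) {\it Convexity.} Forms of the shape (\ref{normal}) satisfy (\ref{adm}) if and only if $m$ has no real eigenvalue. This means that the quadratic form $x\mapsto\det(x,mx)$ on $\R^2$ is definite. Its sign is constant on $Y$, and for a fixed sign the condition on $m$ is convex.

Let $\sigma'$ be the average of $\sigma$ for the new torus structure, and put $\sigma_s=(1-s)\sigma+s\sigma'$. It follows that $\sigma_s$ is admissible at every point for $0\le s\le1$. The form $\theta$ is the same for all $s$, and the fibers are complex curves for the associated structures $J_s$.

3) {\it Positivity.} We use Thurston's argument [T]. Choose signs $\epsilon_1,\epsilon_2$ so that $\epsilon_1dz^1\wedge dz^2$ is positive on the fibers, and $\epsilon_2\beta_1\wedge\beta_2$ is positive on the quotient of $\ker\theta$ by the vertical planes, for the orientations given by $J_s$. By connectedness the signs do not depend on $s$ or on the point. By compactness, for large $N$ the constant form
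\[
\xi=\epsilon_1dz^1\wedge dz^2+N\epsilon_2\beta_1\wedge\beta_2
\]
satisfies $\xi(w,J_sw)>0$ for all $s$ and all nonzero $w\in\ker\theta$.

By Lemma \ref{algebra}, $\sigma+r\theta\wedge\xi\in\cS$ for all $r\ge0$. For large $r$ we also have $\sigma_s+r\theta\wedge\xi\in\cS$ for all $s$. These two paths join $\sigma$ to $\sigma'+r\theta\wedge\xi$, which is constant in the new coordinates and hence torsion-free. The three classes do not change.

If $\sigma\in\cS_{\Lambda'}$, the whole path lies in $\cS_{\Lambda'}$. Its endpoint has a $\Lambda'$-fibration, so $\sigma$ has one by Theorem \ref{persist}.
\end{proof}

\section{The periods of invariant closed $G_2$-structures}

\subsection{Changing the lattice}

Call $\sigma$ {\it rational} if it belongs to some $\cS_\Lambda$. Let $\sigma\in\cS$, and let $P$ be a complex line of the admissible form $\bar\sigma$. Choose rational 2-planes $P_k=(\Lambda_k)_\R$ converging to $P$. The restrictions of $\bar\theta,\bar\omega_1,\bar\omega_2$ to $P_k$ tend to zero. By subtracting small constant forms we obtain
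\begin{equation}\label{approx}
\sigma_k\in\cS_{\Lambda_k},\qquad\sigma_k\to\sigma,\qquad P_k\to P.
\end{equation}
In particular the rational structures are dense in $\cS$.

\begin{lem}\label{chain}
Every $\sigma\in\cS$ has a neighborhood in which either all rational structures are fibered or none is.
\end{lem}

\begin{proof}
Let $U\subset\cS$ be a convex $C^0$-neighborhood of $\sigma$. Choose three distinct complex lines $Q_1,Q_2,Q_3$ of $\bar\sigma$. Given any two complex lines of $\bar\sigma$, some $Q_j$ meets both of them only in $0$. By compactness we may choose $j$ so that the angles are bounded below by a fixed positive number.

Let $\delta>0$ be small, and let $\sigma_1\in\cS_{\Lambda_1}$ and $\sigma_2\in\cS_{\Lambda_2}$ be within $C^0$-distance $\delta$ of $\sigma$. As $\delta\to0$, the planes $(\Lambda_i)_\R$ come uniformly close to complex lines of $\bar\sigma$. So there is a rational plane $(\Lambda_3)_\R$, within $\delta$ of some $Q_j$, whose angles with both are bounded below independently of $\delta$.

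For $i=1,2$, the forms $\bar\theta,\bar\omega_1,\bar\omega_2$ of $\sigma_i$ are $O(\delta)$ on $(\Lambda_3)_\R$. By the angle bound, these restrictions extend to constant forms of size $O(\delta)$ which vanish on $(\Lambda_i)_\R$. Subtracting them gives, for small $\delta$,
\[
\sigma_i'\in U\cap\cS_{\Lambda_i}\cap\cS_{\Lambda_3}.
\]
The segments $[\sigma_1,\sigma_1']$, $[\sigma_1',\sigma_2']$ and $[\sigma_2',\sigma_2]$ lie in $\cS_{\Lambda_1}$, $\cS_{\Lambda_3}$ and $\cS_{\Lambda_2}$ respectively. By Theorems \ref{straight} and \ref{persist}, if one end of such a segment is fibered, then so is the other.
\end{proof}

\subsection{Proofs of the first two theorems}

\begin{proof}[Proof of Theorem \ref{fibration}]
Let $\mathcal F$ be the closure in $\cS$ of the set of fibered structures. By Lemma \ref{chain} and (\ref{approx}), $\mathcal F$ is open, and each of its rational elements is fibered. A torsion-free element of $\cS$ can be made rational by adding a small parallel form, so it lies in $\mathcal F$. Hence $\cS_0\subset\mathcal F$.

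Since $\cS$ is locally convex, $\cS_0$ is open and closed in $\cS$. So Theorem \ref{straight} gives $\mathcal F\subset\cS_0$. This proves 2), and together with Theorem \ref{straight} it proves 1).

For 3) we use the main theorem of [O] and its corollary on the smooth type. A triple of closed 2-forms on a closed connected 4-manifold is {\it hypersymplectic} if its wedge product matrix is positive definite everywhere. The result states that such a triple can be deformed through hypersymplectic triples, with fixed classes, to a triple which is parallel for a hyperk\"ahler metric. In particular the manifold is diffeomorphic to $K3$ or $T^4$.

Let $\sigma$ be tamed by $\Psi$. After averaging, $\Psi$ is invariant. Then $\xi=\Psi(K_1,K_2,\cdot,\cdot)$ is a closed 2-form on $Y$ which is nonzero on every $J$-complex line. We choose its sign to make it positive on them. This property of $\xi$ survives small changes of $\sigma$.

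Since $\cS_0$ is closed, we may add small constant forms to $\sigma$. We first make $\bar\theta$ rational. We then choose a rational plane in $\ker\bar\theta$ close to a complex line, and adjust $\omega_1,\omega_2$ so that $\sigma\in\cS_\Lambda$. The leaves of $\theta$ are now the fibers of a fibration over a circle. Each leaf $X$ has $\pi_1(X)\cong\Z^4$, containing $\Lambda$.

The triple $(\omega_1,\omega_2,\xi)|_X$ is hypersymplectic, so $X\cong T^4$. On $T^2\times S^1\times X$, with coordinate $s$ on $S^1$, consider
\[
dy^1\wedge dy^2\wedge ds+dy^1\wedge\omega_1|_X+dy^2\wedge\omega_2|_X+ds\wedge\xi|_X.
\]
By Lemma \ref{algebra} this is a closed $G_2$-structure, and it remains one while the triple is deformed. At the end it is torsion-free. Applying 1) to this 7-torus, we find a $\Lambda$-torus through every point of $X$. As $X$ was arbitrary, Lemma \ref{cover} shows that $\sigma$ is fibered. Hence $\sigma\in\cS_0$.
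\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
By Theorem \ref{fibration} we may assume that $\sigma\in\cS_0$. Let $P$ be a complex line of $\bar\sigma$, and take $\sigma_k$ as in (\ref{approx}). For large $k$ we have $\sigma_k\in\cS_0$, so $\sigma_k$ has a $\Lambda_k$-fibration. By (\ref{semi}), $h_{\bar\sigma_k}\ge0$ on $P_k$. Passing to the limit, we find
\[
h_{\bar\sigma}\ge0\quad\text{for all }\sigma\in\cS_0.
\]
Choose a constant 2-form $\xi$ which is positive on the complex lines of $\bar\sigma$. For small $\epsilon>0$ the form $\sigma-\epsilon\,\bar\theta\wedge\xi$ also lies in $\cS_0$. Lemma \ref{algebra} then gives
\[
h_{\bar\sigma}(w)\ge\epsilon\,\xi(w,Jw)>0\quad\text{for }w\ne0.
\]
Hence $\bar\sigma$ is a $G_2$-form. Uniqueness was shown in Section 2.1.
\end{proof}

\section{The Laplacian flow}

In this section norms are full tensor norms, and $\psi=*\sigma$. Define $T$ by $\nabla_v\sigma=T(v)\lr\psi$. For a closed $G_2$-structure, $T$ is skew-symmetric and lies in $\mathfrak g_2$. By Lotay and Wei [LW1, Section 3], along (\ref{flow}) we have
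\begin{equation}\label{gflow}
\frac{\partial g}{\partial t}(v,v)=-2Ric(v,v)-\frac23|T|^2|v|^2+4|T(v)|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{killing}]
1) By uniqueness of solutions [BX, XY], $K$ preserves every $\sigma(t)$. So it is a Killing field for every $g(t)$. Bochner's formula and (\ref{gflow}) give
\begin{equation}\label{K}
\Big(\frac{\partial}{\partial t}-\operatorname{tr}\nabla^2\Big)|K|^2
=-2|\nabla K|^2-\frac23|T|^2|K|^2+4|T(K)|^2 .
\end{equation}
It suffices to show that the right side is nonpositive at a spatial maximum of $|K|^2$ with $K\ne0$.

At such a point the 2-form $A=\nabla K$ satisfies $K\lr A=0$. Write its $\Lambda^2_7$-component as $v\lr\sigma$. The infinitesimal action of $A$ on $\sigma$ is $\pm3\,v\lr\psi$. The equation $\mathcal L_K\sigma=0$ therefore gives $v=\pm\frac13T(K)$. In particular $v\perp K$.

We have $|v\lr\sigma|^2=6|v|^2$. Since $v\perp K$, the restriction of $v\lr\sigma$ to $K^\perp$ has squared norm $4|v|^2$. As $K\lr A=0$, it follows that
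\[
6|v|^2=\langle A,v\lr\sigma\rangle\le2|A||v|.
\]
Thus $|\nabla K|\ge3|v|=|T(K)|$.

An element of $\mathfrak g_2$ has eigenvalues $0,\pm ia,\pm ib,\pm ic$ with $a+b+c=0$. Hence
\[
|T|^2=2(a^2+b^2+c^2)\ge3\max\{a^2,b^2,c^2\},
\]
and so $|T(K)|^2\le\frac13|T|^2|K|^2$. The right side of (\ref{K}) is therefore at most
\[
2|T(K)|^2-\frac23|T|^2|K|^2\le0 .
\]

2) The solution is invariant and has constant cohomology class, so it stays in $\cS_0\cap\cS_\Lambda$. By Theorem \ref{fibration} it has a $\Lambda$-fibration at each time. In the first estimate of (\ref{vol}), the quantities $D$ and $\bar\theta$ do not depend on $t$. Finally $|\theta|=|K_1\times K_2|\le|K_1||K_2|$, which is bounded by 1).
\end{proof}

\end{document}
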